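\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\title[Plane-like minimal hypersurfaces]{Existence of plane-like minimal
hypersurfaces in stationary ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a stationary ergodic Riemannian metric on $\R^{n+1}$ almost
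surely contains a stable minimal hypersurface at sublinear distance from a
given hyperplane, provided the surface tension is strictly convex at the
normal of the hyperplane. No independence, mixing or smallness is assumed.
The hypothesis holds in every direction if the law of the metric is rotation
invariant, and it cannot be omitted. The main tool is a dichotomy: either
half-spaces contain barriers, or the whole space is filled by a nested family
of area-minimizing hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Caffarelli and de la Llave \cite{CdL} proved that, for a periodic Riemannian
metric on $\R^{n+1}$, every hyperplane lies at bounded distance from an
area-minimizing hypersurface. This continues work of Hedlund \cite{He} on
geodesics and of Moser \cite{Mo} and Bangert \cite{Ba2} on graphs. We consider
the problem of finding a minimal hypersurface with a prescribed direction when
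the metric is only stationary, for instance quasi-periodic or random.

Fix $n\ge1$ and $\Lambda\ge1$. A \emph{stationary ergodic metric} is a random
smooth Riemannian metric $g$ on $\R^{n+1}$ with
$\Lambda^{-1}g_{Eucl}\le g\le\Lambda g_{Eucl}$, whose law is invariant and
ergodic under the group of all translations. No bounds on the derivatives of
$g$ are required. Such a metric has a \emph{surface tension} $\sigma$. This is
a deterministic norm on $\R^{n+1}$, and for a unit vector $\nu$ the number
$\sigma(\nu)$ is the least $g$-area, per unit of Euclidean area, needed to span
a large flat cube orthogonal to $\nu$ (see Theorem \ref{homog}). We say that
$\sigma$ is \emph{strictly convex at $\nu$} if
\[
\sigma(e+\nu)<\sigma(e)+\sigma(\nu)\quad\text{for every unit vector }e\ne\nu .
\]
A set $E\subset\R^{n+1}$ is \emph{plane-like with normal $\nu$} if, for every
$\varepsilon>0$, outside of some ball we have
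\[
\{x\cdot\nu<-\varepsilon|x|\}\subset E\subset\{x\cdot\nu<\varepsilon|x|\}.
\]

\begin{theorem}\label{main}
Let $g$ be a stationary ergodic metric on $\R^{n+1}$, $n\ge1$, and let $\nu$ be
a unit vector at which $\sigma$ is strictly convex. Then almost surely there is
a set, plane-like with normal $\nu$, whose boundary is a properly embedded
stable minimal hypersurface. The hypersurface is smooth if $n\le6$, and in
general its singular set is closed and has Hausdorff dimension at most $n-7$.
\end{theorem}

\begin{remark}
Some comments on the hypothesis and the conclusion are in order.

1. The hypothesis on $\sigma$ cannot be omitted. In Section \ref{sec:sharp} we
give a quasi-periodic metric on $\R^2$ for which the conclusion fails for an
open set of directions. In periodic media $\sigma$ is strictly convex in all
directions (see \cite{CGN}).

2. We do not claim that the hypersurface minimizes area globally, or that it
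stays at bounded distance from a hyperplane. In random media the periodic
statement is not expected to survive in that form (see \cite{BR}). In
particular, it is conjectured that planar first passage percolation has no
bi-infinite minimizing geodesics at all \cite{ADH}.

3. The exceptional set of metrics may depend on $\nu$. For a quasi-periodic
metric, ``almost surely'' means for almost every phase.
\end{remark}

Theorem \ref{main} is deduced from a dichotomy (Theorem \ref{main_full}) which
needs no hypothesis on $\sigma$. The dichotomy also gives the following.

\begin{corollary}\label{cor}
Let $g$ be a stationary ergodic metric on $\R^{n+1}$.
\begin{enumerate}
\item Almost surely $(\R^{n+1},g)$ contains a non-compact, properly embedded,
stable minimal hypersurface, with the regularity stated in Theorem \ref{main}.
\item If the law of $g$ is rotation invariant, then the conclusion of Theorem
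\ref{main} holds for every $\nu$.
\item If $g$ is a smoothed random checkerboard (see Section \ref{sec:checker})
of arbitrarily small contrast, then the conclusion of Theorem \ref{main} holds
for every $\nu$.
\end{enumerate}
\end{corollary}

The natural approach is to solve the Plateau problem with flat boundary in
larger and larger balls. The difficulty is that the solutions may leave every
compact set. In the periodic case one brings them back by a lattice
translation, but in our setting a translation changes the metric. We use
instead a nested family of hypersurfaces, obtained by shrinking a half-space
one small ball at a time. Either the family gets stuck, and leaves behind a
barrier, or it passes through every point of the half-space while losing only a
finite amount of area per unit of cross-section. In the second case the
hypersurfaces that pass through a deep point are almost area-minimizing, and
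the main task is to show that they have not changed direction.

Earlier existence results beyond the periodic case use additional structure of
the medium. Su and de la Llave \cite{SdL} constructed equilibria in
one-dimensional quasi-periodic media by KAM theory. Dirr, Dondl and Scheutzow
\cite{DDS} used percolation to construct barriers in a field of independent
obstacles. Bassan, Gilboa and Peled \cite{BGP} obtained minimizing interfaces in
a coordinate direction of $\Z^D$, $D\ge4$, for independent and sufficiently
concentrated weights. Dembin, Elboim, Hadas and Peled \cite{DEHP} proved
localization and delocalization of minimizers in a harmonic approximation.
Negative results were obtained by Lions and Souganidis \cite{LS} for
correctors, by LaGatta and Wehr \cite{LW} for minimizing geodesics with a given
initial direction, and by Bach and Ruf \cite{BR} for minimization in slabs of
bounded width. We know of no earlier result that produces a minimal
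hypersurface with a prescribed direction in a general stationary ergodic
medium.

Several ingredients of the proof are known. Extremal minimizers and density
estimates are used as in \cite{CdL}. The inequality in Lemma \ref{oneball}(1) is
the cut-and-paste inequality that Chambers and Liokumovich apply to nested
sweepouts in \cite[Lemma 5.1]{CL}. An alternative between minimal hypersurfaces
of finite volume and mean convex foliations is due to Gromov \cite{Gr} and Song
\cite{So}, and the fact that the intersection of such a foliation with a fixed
set has decreasing area is used in \cite[Section 2]{So}. Compact barriers
appear as obstructions to minimal foliations in the work of Bangert \cite{Ba1}
and of Feldman and Morfe \cite{FM}.

\section{Structure of proof}

This section is an informal outline. Fix a unit vector $\nu$, call $x\cdot\nu$
the height of $x$, and set $H_t=\{x\cdot\nu<t\}$.

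\subsection{Sweepouts and barriers}
We start from $E_0=H_h$. At each step we choose a randomly shifted lattice of
small balls, and in each ball we replace the current set by a subset of least
perimeter. This gives a nested sequence $E_0\supset E_1\supset\dots$ of
\emph{slices}. Their intersection is the largest \emph{barrier} in $H_h$, that
is, the largest subset whose perimeter cannot be decreased by removing a piece
of small diameter.

Suppose that barriers occur both in $H_h$ and in the opposite half-space. By the
ergodic theorem they occupy a positive fraction of each. Minimizing perimeter
between them produces a plane-like stable minimal hypersurface (Section
\ref{sec:barriers}).

\subsection{Loss of area}
Suppose instead that the slices shrink to the empty set. The key observation is
that each step decreases the perimeter not only of $E_k$, but also of
$S\cap E_k$, for \emph{every} set $S$. It follows that $S\cap E_k$ minimizes
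perimeter among its subsets in a ball, up to the amount of area that it is going
to lose near that ball at later steps (Proposition \ref{almost}).

We take for $S$ a set whose boundary lies in a horizontal slab and has area at
most $\sigma(\nu)+\varepsilon$ per unit of cross-section. The corresponding
quantity for $S\cap E_k$ can never drop below $\sigma(\nu)$. So the total loss,
summed over all steps, is at most $\varepsilon$ per unit of cross-section.

\subsection{The slices do not tilt}
Using maximal inequalities, we make this estimate hold at all scales and for
most heights of $S$ at once. Then we let $h\to\infty$. The slices converge to
area-minimizing sets whose boundaries cover $\R^{n+1}$. On large scales $S$
looks like a half-space $H_t$. If a limit set looked on large scales like a
half-space with a different normal $e$, then the wedge between the two would
minimize $\sigma$-perimeter among its subsets. Cutting off the edge of the wedge
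shows that $\sigma(e+\nu)=\sigma(e)+\sigma(\nu)$, which strict convexity forbids.

\subsection{Open questions}
We mention three problems that our argument leaves open.

1. If $\sigma$ is strictly convex in every direction, does Theorem \ref{main}
hold almost surely for all $\nu$ simultaneously?

2. For a quasi-periodic metric, does it hold for every phase?

3. How close to a hyperplane can the hypersurface be chosen under quantitative
mixing assumptions?

\section{Preliminaries}

We use the following notation. Balls, volumes and normals are Euclidean.

\medskip
\begin{tabular}{ll}
$B_r(x)$, $B_r$ & open ball of radius $r$ centered at $x$, at $0$\\
$2B$ & the ball concentric with $B$ of twice the radius\\
$D_r$ & the ball $B_r\cap\nu^\perp$\\
$Q$ & a half-open unit cube in $\nu^\perp$ centered at $0$\\
$|E|$ & Lebesgue measure of $E$\\
$\spt E$ & the set of $x$ with $|E\cap B_r(x)|>0$ for all $r>0$\\
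$\tau_xg$ & the translated metric $g(\cdot+x)$
\end{tabular}
\medskip

\noindent
Unless stated otherwise, constants $C$ depend only on $n$ and $\Lambda$.
Translations by vectors of $\nu^\perp$ are called horizontal.

\subsection{One-sided minimizers}
The sets whose areas we compare have locally finite perimeter (see \cite{Ma}).
They are identified up to null sets, and they converge in $L^1_{loc}$. We write
$\partial^*E$ for the reduced boundary, $\partial E$ for its closure, and
$P(E;A)$ for the $g$-area of $\partial^*E\cap A$. The functional $P$ is lower
semicontinuous on open sets, is comparable to the Euclidean perimeter, and
satisfies
\begin{equation}\label{sub}
P(E\cap F;A)+P(E\cup F;A)\le P(E;A)+P(F;A).
\end{equation}
If $E\triangle F$ is bounded, then $P(E)-P(F)$ stands for $P(E;A)-P(F;A)$, where
$A$ is any bounded open set with $E\triangle F\Subset A$. Inequalities between
$P(E)$ and $P(F)$ are understood in the same way.

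\begin{definition}
A set $E$ is \textbf{inward minimizing} in an open set $A$ \textbf{up to an
error $\eta$} if $P(E)\le P(F)+\eta$ whenever $F\subset E$ and
$E\setminus F\Subset A$. If $\eta=0$ we say that $E$ is inward minimizing in $A$.
A set is \textbf{outward minimizing} if its complement is inward minimizing, and
\textbf{minimizing} if it has both properties.
\end{definition}

By (\ref{sub}) a minimizing set minimizes perimeter among all compact
perturbations. Its boundary is then a smooth embedded minimal hypersurface
outside of a closed set of dimension at most $n-7$, which is empty for $n\le6$
\cite[\S37]{Si}. A minimal hypersurface is \emph{stable} if the second variation
of area is non-negative for all normal variations with compact support in the
regular part.

\begin{lemma}\label{density}
There is $\theta=\theta(n,\Lambda)>0$ with the following property. If $E$ is
inward minimizing in $B_r(x)$, then $P(E;B_t(x))\le Ct^n$ for $t<r$. If moreover
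$x\in\spt E$, then $|E\cap B_r(x)|\ge\theta r^{n+1}$.
\end{lemma}

\begin{proof}
Let $v(t)=|E\cap B_t(x)|$. Comparison with $E\setminus B_t(x)$ gives
$P(E;B_t(x))\le Cv'(t)\le Ct^n$ for almost every $t<r$. The isoperimetric
inequality now gives $v^{n/(n+1)}\le Cv'$. If $x\in\spt E$ then $v>0$, and we
integrate this inequality.
\end{proof}

\begin{lemma}\label{planelike}
Suppose that $E$ is inward minimizing in $\{x\cdot\nu>0\}$ and outward
minimizing in $H_0$, and that $R^{-1}E\to H_0$ as $R\to\infty$. Then $E$ is
plane-like with normal $\nu$.
\end{lemma}

\begin{proof}
Suppose $x_i\in\spt E$, $R_i=|x_i|\to\infty$ and $x_i\cdot\nu\ge\varepsilon R_i$,
where $0<\varepsilon<1$. Lemma \ref{density}, applied in
$B_{\varepsilon R_i}(x_i)$, shows that
$|(R_i^{-1}E\setminus H_0)\cap B_2|\ge\theta\varepsilon^{n+1}$. This is a
contradiction. The same argument applies to the complement of $E$.
\end{proof}

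\subsection{Surface tension}
Let $C_t$ be the interior of the cube $tQ+(-t/2,t/2)\nu$. Let $c_t(g)$ be the
infimum of $P(E;C_t)$ over the sets $E$ that agree with $H_0$ near
$\partial C_t$. Define the rescaled perimeter $P_R(E;A)=R^{-n}P(RE;RA)$. For a
norm $\sigma$ let
\[
P_\sigma(E;A)=\int_{\partial^*E\cap A}\sigma(\nu_E)\,d\Hn ,
\]
where $\nu_E$ is the outer normal. These functionals also satisfy (\ref{sub}).

We use the homogenization theorem of Cagnetti, Dal Maso, Scardia and Zeppieri
\cite{CDSZ1,CDSZ2}. The version for sets follows from the version for $BV$
functions by the coarea formula. It is stated in this form in \cite{BR}.

\begin{theorem}\label{homog}
For every stationary ergodic metric there is a deterministic norm $\sigma$ such
that the following hold almost surely.

(1) For every unit vector $\nu$ we have $t^{-n}c_t\to\sigma(\nu)$ as
$t\to\infty$.

(2) Let $A$ be a bounded open Lipschitz set and let $R_i\to\infty$. If $E_i\to E$
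in $L^1(A)$, then $P_\sigma(E;A)\le\liminf P_{R_i}(E_i;A)$. For every $E$ there
is a sequence $E_i\to E$ in $L^1(A)$ with $P_{R_i}(E_i;A)\to P_\sigma(E;A)$.
\end{theorem}

Since $c_t\le Ct^n$, we also have $t^{-n}\Ex c_t\to\sigma(\nu)$. From now on we
only consider metrics $g$ for which (1) and (2) hold.

\begin{lemma}\label{closure}
Let $(\mathcal P_i,\mathcal P)$ be one of $(P,P)$, $(P_\sigma,P_\sigma)$, or
$(P_{R_i},P_\sigma)$ with $R_i\to\infty$. Suppose that $E_i$ is inward
minimizing for $\mathcal P_i$ in a ball $B$ up to an error $\eta_i\to0$, and that
$E_i$ converges to a set $E$ of locally finite perimeter. Then $E$ is inward
minimizing for $\mathcal P$ in $B$.
\end{lemma}

\begin{proof}
Let $G\subset E$ with $E\setminus G\Subset B$. Choose $G_i\to G$ in $B$ with
$\mathcal P_i(G_i;B)\to\mathcal P(G;B)$; in the first two cases take $G_i=G$. By
Fubini's theorem, after passing to a subsequence, there is a concentric ball $B'$
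with $E\setminus G\Subset B'\Subset B$ such that none of the perimeter measures
involved charges $\partial B'$ and
$\Hn((E_i\triangle G_i)\cap\partial B')\to0$. Comparing $E_i$ with
$(E_i\cap G_i\cap B')\cup(E_i\setminus B')$ we get
\[
\mathcal P_i(E_i;B')\le\mathcal P_i(E_i\cap G_i;B')+o(1).
\]
By (\ref{sub}), $\mathcal P_i(E_i\cup G_i;B')\le\mathcal P_i(G_i;B')+o(1)$. Since
$E_i\cup G_i\to E$ in $B$, this gives
\[
\mathcal P(E;B')\le\limsup\mathcal P_i(G_i;B')\le\mathcal P(G;B').
\]
The last step uses the liminf inequality for $G_i$ in
$B\setminus\overline{B'}$.
\end{proof}

\subsection{Barriers}

\begin{definition}
Let $0<\rho\le1$. A \textbf{$\rho$-barrier} is a set that is inward minimizing in
every ball of radius $\rho$. A unit vector $\nu$ is \textbf{pinned} if, for some
$\rho$, with positive probability $\{x\cdot\nu<0\}$ contains a $\rho$-barrier of
positive volume.
\end{definition}

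Note that a $\rho$-barrier is also a $\rho'$-barrier for every $\rho'<\rho$.

\section{Nested sweepouts of a half-space}\label{sec:sweep}

\subsection{Shrinking a set in one ball}
Let $E$ be a set and let $B$ be a ball. By compactness and lower semicontinuity,
$P(F;2B)$ attains its minimum among the sets $F$ with
$E\setminus B\subset F\subset E$. By (\ref{sub}) a union of two minimizers is a
minimizer, and so is a limit of minimizers. Hence there is a largest minimizer,
which we denote by $T_BE$.

\begin{lemma}\label{oneball}
The set $E'=T_BE$ has the following properties.
\begin{enumerate}
\item $P(G\cap E';2B)\le P(G\cap E;2B)$ for every set $G$.
\item $E'$ is inward minimizing in $B$.
\item If the radius of $B$ is less than $\rho$, then $E'$ contains every
$\rho$-barrier contained in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of $G\cap E$ and $E'$ is a competitor for $E'$, and their intersection
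is $G\cap E'$. So (1) follows from (\ref{sub}). Statement (2) is immediate. Let
$F\subset E$ be a $\rho$-barrier. Since $F\setminus E'\subset B$, we have
$P(F)\le P(F\cap E')$. By (\ref{sub}), $P(F\cup E')\le P(E')$. Thus $F\cup E'$ is a
minimizer, and $F\subset E'$.
\end{proof}

\subsection{Definition of the sweepout}
Fix $0<\rho\le1$. Let $\xi_0,\xi_1,\dots$ be uniformly distributed cosets of the
lattice $4\rho\Z^{n+1}$, independent of each other and of $g$. Let $\B_k$ be the
family of balls of radius $(1-2^{-k-1})\rho$ with centers in $\xi_k$. The balls
$2B$, $B\in\B_k$, are disjoint. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{often}
\text{each ball of radius less than $\rho$ lies in a ball of $\B_k$ for
infinitely many $k$.}
\end{equation}

\begin{definition}
The \textbf{sweepout of $H_h$ at scale $\rho$} is the sequence
$E_0\supset E_1\supset\dots$ given by $E_0=H_h$ and
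$E_{k+1}=\bigcap_{B\in\B_k}T_BE_k$. For a set $G$ and a ball $B\in\B_k$, the
\textbf{loss} of $G$ in $B$ is
\[
\delta_{k,B}(G)=P(G\cap E_k;2B)-P(G\cap E_{k+1};2B).
\]
The \textbf{loss measure} $\mu_G$ is the measure on $\nu^\perp$ obtained by
placing the mass $\delta_{k,B}(G)$ at the orthogonal projection of the center of
$B$, for all $k\ge0$ and $B\in\B_k$.
\end{definition}

The sets $E_{k+1}$ and $T_BE_k$ agree in $2B$. So Lemma \ref{oneball}(1) gives
\begin{equation}\label{positive}
\delta_{k,B}(G)\ge0\quad\text{for every set }G.
\end{equation}
The set $T_BE$ is uniquely determined by minimizing a lower semicontinuous
functional with compact sublevel sets and then maximizing volume, so it depends
measurably on $g$, $E$ and $B$. The construction commutes with translations.

\begin{lemma}\label{sweep}
Assume (\ref{often}) and let $U_h=\bigcap_kE_k$.
\begin{enumerate}
\item Every $E_k$ is outward minimizing in $H_h$, and
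$E_k\supset H_{h-3\rho k}$.
\item $U_h$ is the largest $\rho$-barrier contained in $H_h$. In particular it
does not depend on the cosets $\xi_k$.
\item If $U_h=\emptyset$, then for every $R$ we have $E_k\cap B_R=\emptyset$ for
all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F\supset E_k$ with $F\setminus E_k\Subset H_h$. The sets $F\cap E_i$,
$0\le i\le k$, agree outside of a bounded set. The first of them is $F$ and the
last is $E_k$. Hence
\[
P(F)-P(E_k)=\sum_{i<k}\sum_{B\in\B_i}\delta_{i,B}(F)\ge0 .
\]
The inclusion follows by induction, because $T_BE=E$ whenever $2B\subset E$.

(2) By Lemma \ref{oneball}(3), every $\rho$-barrier in $H_h$ lies in $U_h$. Let
$B'$ be a ball of radius less than $\rho$. By (\ref{often}) and Lemma
\ref{oneball}(2), infinitely many of the sets $E_k$ are inward minimizing in $B'$.
By Lemma \ref{density}, $U_h$ has locally finite perimeter, and by Lemma
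\ref{closure} it is inward minimizing in $B'$. So $U_h$ is a $\rho$-barrier.

(3) Fix $x$. There are arbitrarily large $k$ for which $E_k$ is inward minimizing
in $B_{\rho/2}(x)$. Choose one with
$|E_k\cap B_{\rho/2}(x)|<\theta(\rho/4)^{n+1}$. By Lemma \ref{density}, $\spt E_k$
misses $B_{\rho/4}(x)$. Finitely many such balls cover $B_R$, and the sequence is
nested.
\end{proof}

\subsection{Slices are almost minimizing}

\begin{proposition}\label{almost}
Assume (\ref{often}) and $U_h=\emptyset$. For every set $S$, every $k$ and every
$R$, the set $S\cap E_k$ is inward minimizing in $B_R$ up to the error
$\mu_S(D_{R+2})$.
\end{proposition}

\begin{proof}
Let $F\subset S\cap E_k$ with $(S\cap E_k)\setminus F\Subset B_R$. For $i\ge k$ the
sets $F\cap E_i$ and $S\cap E_i$ agree outside of $B_R$, so we may define
\[
\Delta_i=P(F\cap E_i)-P(S\cap E_i).
\]
We have $\Delta_k=P(F)-P(S\cap E_k)$. By Lemma \ref{sweep}(3), $\Delta_i=0$ for
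large $i$. If $B\in\B_i$ and $2B$ misses $B_R$, then
$\delta_{i,B}(F)=\delta_{i,B}(S)$. Summing over the remaining balls of $\B_i$ and
using (\ref{positive}) for $F$, we obtain
\[
\Delta_i-\Delta_{i+1}
=\sum_{2B\cap B_R\ne\emptyset}\big(\delta_{i,B}(F)-\delta_{i,B}(S)\big)
\ge-\sum_{2B\cap B_R\ne\emptyset}\delta_{i,B}(S).
\]
The centers of these balls lie in $B_{R+2}$. Summing over $i\ge k$ gives
$\Delta_k\ge-\mu_S(D_{R+2})$.
\end{proof}

\section{Minimizing between two barriers}\label{sec:barriers}

In this section we treat the case in which barriers exist on both sides.

\begin{proposition}\label{pinned}
Suppose that $\nu$ and $-\nu$ are pinned. Then there is $\rho>0$ such that almost
surely there is a set $E$, plane-like with normal $\nu$, which is minimizing in
every ball of radius $\rho$ and has stable boundary.
\end{proposition}

For stability we need a strong maximum principle for barriers. The proof is
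Hopf's classical argument.

\begin{lemma}\label{hopf}
Let $U\subset E$, where $U$ is a $\rho$-barrier and $E$ is minimizing in every
ball of radius $\rho$. Let $\Sigma$ be a connected component of the regular part
of $\partial E$. If $\Sigma$ meets $Z=\spt U$, then $\Sigma\subset Z$.
\end{lemma}

\begin{proof}
In this proof gradients, divergences and integrals are taken with respect to
$g$. Let $w$ be a smooth function such that $w|_Z$ has a local maximum at $p$ and
$\nabla w(p)\ne0$. We first claim that
\begin{equation}\label{weak}
\dv\big(\nabla w/|\nabla w|\big)(p)\le0 .
\end{equation}
Suppose not. Subtracting $|x-p|^4$, we may assume that the maximum is strict. Take
a small ball $B$ around $p$ in which the divergence is positive. For $t$ slightly
less than $w(p)$, the set $W=U\cap B\cap\{w>t\}$ has positive volume and
$W\Subset B$. For almost every such $t$ the divergence theorem gives
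\[
0<\int_W\dv\frac{\nabla w}{|\nabla w|}
\le P(U;B\cap\{w>t\})-\mathrm{Area}_g(U\cap B\cap\{w=t\})
=P(U)-P(U\setminus W).
\]
This is impossible for a barrier, so (\ref{weak}) holds.

Now suppose that $Z\cap\Sigma$ is neither empty nor all of $\Sigma$. Then in some
coordinate chart $y$ of $\Sigma$ there is a ball $D=\{|y|<r\}$ whose closure meets
$Z$ in exactly one point $y_1\in\partial D$. Let
$\psi(y)=e^{-\lambda(|y|^2-r^2)}-1$, with $\lambda$ so large that
$\Delta_\Sigma\psi(y_1)>0$. Use Fermi coordinates $(y,s)$, $|s|\le s_0$, in which
$E=\{s<0\}$ and hence $Z\subset\{s\le0\}$. Put $w=s+\eta\psi(y)$ for small
$\eta>0$. Since $\Sigma$ is minimal,
\begin{equation}\label{expand}
\dv\big(\nabla w/|\nabla w|\big)=\eta\,\Delta_\Sigma\psi(y)+O(|s|+\eta^2).
\end{equation}
Let $D'$ be a small closed coordinate ball centered at $y_1$, and maximize $w$
over $Z\cap(D'\times[-s_0,s_0])$. The maximum is at least $w(y_1,0)=0$. Over
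$\partial D'\setminus\overline D$ we have $\psi<0$. Over the compact set
$\partial D'\cap\overline D$, the coordinate $s$ is negative and bounded away from
$0$ on $Z$. So for small $\eta$ the maximum is attained at an interior point
$p=(y,s)$ of the cylinder, and $|s|\le\eta\max_{D'}\psi$. Since $\psi(y_1)=0$, if
first $D'$ and then $\eta$ are small enough, (\ref{expand}) is positive at $p$.
This contradicts (\ref{weak}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pinned}]
Choose $\rho$ that works for both $\nu$ and $-\nu$. Let $U=U_0$ be the largest
$\rho$-barrier in $H_0$, and let $V$ be the largest $\rho$-barrier in
$\{x\cdot\nu>1\}$.

\medskip
\textbf{Step 1. The barriers have positive density.}
By Lemma \ref{sweep}(2), $U_h$ increases with $h$ and
$U_h(\tau_xg)=U_{h+x\cdot\nu}(g)-x$. Since $\nu$ is pinned, there is $h$ for which
the function $f(g)=|U_h(g)\cap B_1|$ has positive mean. If $x\cdot\nu\le-h$, then
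$f(\tau_xg)\le|U\cap B_1(x)|$. By the ergodic theorem \cite[Theorem 7.2]{JKO},
almost surely the functions $x\mapsto f(\tau_{Rx}g)$ converge weakly to $\Ex f$ as
$R\to\infty$. Hence, with $c=\Ex f/|B_1|>0$,
\begin{equation}\label{posdens}
\liminf_{R\to\infty}|R^{-1}U\cap B|\ge c|B|\quad\text{for every ball }
B\Subset H_0 .
\end{equation}
The analogous statement holds for $V$ in $\{x\cdot\nu>0\}$.

\medskip
\textbf{Step 2. Construction of $E$.}
Call a set \emph{admissible} if it contains $U$ and is disjoint from $V$. For
example, $H_0$ is admissible. Let $E^R$ minimize perimeter among the admissible
sets that agree with $H_0$ outside of $B_R$. Comparison with
$(E^R\setminus B_r)\cup(H_0\cap B_r)$ gives $P(E^R;B_r)\le Cr^n$ for $r<R$. So a
subsequence converges to an admissible set $E$ with $P(E;B_r)\le Cr^n$ for all
$r$.

Let $F$ be admissible with $E\triangle F\Subset B_r$. The sets
$(F\cap B_t)\cup(E^R\setminus B_t)$ are competitors for $E^R$. Along a further
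subsequence, $\Hn((E^R\triangle F)\cap\partial B_t)\to0$ for almost every $t>r$.
Lower semicontinuity then gives $P(E)\le P(F)$. Thus $E$ minimizes among its
admissible compact perturbations.

Suppose $F\subset E$ and $E\setminus F$ is compactly contained in a ball $B$ of
radius $\rho$. Then $F\cup U$ is admissible and $U$ is a barrier, so
\[
P(F;B)+P(U;B)\ge P(F\cup U;B)+P(F\cap U;B)\ge P(E;B)+P(U;B).
\]
Hence $E$ is inward minimizing in $B$. The same argument with $V$ shows that $E$
is outward minimizing in $B$.

\medskip
\textbf{Step 3. $E$ is plane-like.}
By the perimeter bound, the sets $R^{-1}E$ are precompact. Let $K$ be a limit as
$R\to\infty$. By (\ref{posdens}), $|K\cap B|\ge c|B|$ for all balls $B\Subset H_0$.
Lebesgue's density theorem gives $H_0\subset K$. In the same way
$K\subset H_0$. So $R^{-1}E\to H_0$. Inward perturbations of $E$ in
$\{x\cdot\nu>0\}$ and outward perturbations in $H_0$ are admissible, so Lemma
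\ref{planelike} applies.

\medskip
\textbf{Step 4. $\partial E$ is stable.}
Let $\Sigma$ be a component of the regular part of $\partial E$. The sets $\spt U$
and $\spt V$ are disjoint. By Lemma \ref{hopf}, $\Sigma$ misses at least one of
them. If it misses $\spt V$, then small outward normal variations with compact
support in $\Sigma$ are admissible. If it misses $\spt U$, the same is true for
inward variations. In either case the second variation
\[
\int_\Sigma|\nabla\varphi|^2-(|A_\Sigma|^2+\mathrm{Ric}(N,N))\varphi^2
\]
is non-negative for all compactly supported $\varphi\ge0$; here $N$ is the unit
normal and $A_\Sigma$ is the second fundamental form. This expression takes the
same value on $\varphi$ and $|\varphi|$, so $\Sigma$ is stable.
\end{proof}

\section{Small loss at most heights}\label{sec:loss}

We now suppose that the sweepouts do not get stuck. We estimate the error in
Proposition \ref{almost} for well-chosen sets $S$.

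\subsection{Almost optimal fronts}

\begin{definition}
A \textbf{front} is a random set $F$ such that the joint law of $(g,F)$ is
invariant under horizontal translations and $H_{-M}\subset F\subset H_M$ for some
deterministic $M$. Its \textbf{mean area} is $a(F)=\Ex\,P(F;Q+\R\nu)$.
\end{definition}

\begin{lemma}\label{fronts}
(1) Every front satisfies $a(F)\ge\sigma(\nu)$.

(2) For every $\varepsilon>0$ there are $m>0$ and fronts $S^s$, $s\in\Z$, with
$H_{s-m}\subset S^s\subset H_{s+m}$ and $a(S^s)\le\sigma(\nu)+\varepsilon$.
\end{lemma}

\begin{proof}
(1) For large $t$, use $(F\cap C_{t-1})\cup(H_0\setminus C_{t-1})$ as a competitor
for $c_t$. This gives $\Ex c_t\le t^na(F)+C(M+1)t^{n-1}$. Divide by $t^n$ and let
$t\to\infty$.

(2) Tile $\nu^\perp$ by the lattice of translates of $(t+1)Q$, shifted by an
independent uniformly distributed vector. For each center $y$ of a tile, take the
largest set of least perimeter that agrees with $H_s$ outside of the cube
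$y+s\nu+C_t$. Let $S^s$ be the result of making all these modifications to $H_s$.
It is a front, and
\[
a(S^s)\le(t+1)^{-n}(\Ex c_t+Ct^{n-1}).
\]
Take $t$ large and $m=t$.
\end{proof}

For $l\ge1$ let $S_l^s$ be the fronts just constructed for
$\varepsilon=32^{-l}$, and let $m_l$ be the corresponding value of $m$. We may
assume that $m_l$ increases with $l$. All the random shifts are taken
independent. Their joint law with $g$ is invariant under translations, and
translation by $-\nu$ changes the indices $h$ and $s$ to $h-1$ and $s-1$.

\begin{lemma}\label{intensity}
Consider the sweepout of $H_h$ at any scale $\rho\le1$, and let $S=S^s_l$ with
$s+m_l\le h$. Then
\[
\Prob\Big(\sup_{R\ge1}R^{-n}\mu_S(D_R)>2^{-l}\Big)\le C\,16^{-l}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{sweep}(1), each $S\cap E_k$ is a front, and $S\cap E_0=S$. The
perimeter measures of $S\cap E_k$ and $S\cap E_{k+1}$ agree outside of the balls
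$2B$, $B\in\B_k$, and their masses in $2B$ differ by $\delta_{k,B}(S)\ge0$. By
induction, all the numbers $a(S\cap E_k)$ are finite. Sum the losses over the
balls of $\B_k$ with centers in $tQ+\R\nu$, take expectations, divide by $t^n$ and
let $t\to\infty$. The balls near the boundary of the column contribute
$O(t^{n-1})$. So the part of $\mu_S$ that comes from step $k$ gives $Q$ the
expected mass $a(S\cap E_k)-a(S\cap E_{k+1})$. By Lemma \ref{fronts},
\[
\Ex\,\mu_S(Q)=a(S)-\lim_{k\to\infty}a(S\cap E_k)\le a(S)-\sigma(\nu)\le32^{-l}.
\]
The law of $\mu_S$ is invariant under translations of $\nu^\perp$. For any such
random measure $\mu$, Wiener's maximal inequality \cite{Wi}, a consequence of the
Vitali covering lemma, gives
$\Prob(\sup_{R\ge1}R^{-n}\mu(D_R)>\lambda)\le C\lambda^{-1}\Ex\,\mu(Q)$. Take
$\lambda=2^{-l}$.
\end{proof}

\subsection{Choice of the starting height}

\begin{proposition}\label{good}
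Suppose that $\nu$ is not pinned. For almost every $g$ there are an integer $l_0$,
an infinite set $J$ of positive integers, and for each $j\in J$ a sweepout
$\{E^j_k\}$ at scale $1/j$ of a half-space $H_{h_j}$, with $h_j\ge j$ and
$\bigcap_kE_k^j=\emptyset$, such that the following holds. If $l_0\le l\le j$ and
$1\le N\le j$ are integers, then all but at most $2^{-l}N$ of the integers
$s\in[-N,N]$ have the property

\smallskip
\noindent
$(*)$ there is a set $S$ with $H_{s-m_l}\subset S\subset H_{s+m_l}$ such that, for
all $k$ and $R$, the set $S\cap E^j_k$ is inward minimizing in $B_R$ up to the
error $2^{-l}(R+2)^n$.
\end{proposition}

\begin{proof}
Fix $j$ and consider the sweepout of $H_0$ at scale $1/j$. Let $l\le j$. Call an
integer $s\le-m_j$ \emph{$l$-bad} if the event in Lemma \ref{intensity} occurs for
$S_l^s$. Let $I$ be a set of $j$ consecutive integers, all at most $-j-m_j$. Call
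$u\in I$ \emph{$l$-crowded} if, for some integer $1\le N\le j$, the interval
$[u-N,u+N]$ contains more than $2^{-l}N$ integers that are $l$-bad.

Choose one such interval for each $l$-crowded $u$. There is a disjoint subfamily
whose triples cover all the $l$-crowded points. Hence the number of these points
is at most $9\cdot2^l$ times the number of $l$-bad integers within distance $j$ of
$I$. There are $3j$ integers within this distance, so Lemma \ref{intensity} gives
\[
\sum_{u\in I}\sum_{l\le j}4^l\,\Prob(u\text{ is $l$-crowded})
\le Cj\sum_{l}4^l\cdot2^l\cdot16^{-l}\le Cj .
\]
So there is a deterministic $u\in I$ with
$\Prob(u\text{ is $l$-crowded})\le C4^{-l}$ for all $l\le j$. Set $h_j=-u\ge j$.
By translation invariance, for the sweepout $\{E_k^j\}$ of $H_{h_j}$ the same
bound holds for the probability that $0$ is $l$-crowded.

Construct these sweepouts for all $j$ with the same metric $g$. Let $A_j(l_0)$ be
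the event that, in the $j$-th sweepout, $0$ is not $l$-crowded for any
$l_0\le l\le j$. It has probability at least $1-C4^{-l_0}$. By Fatou's lemma, with
at least the same probability $A_j(l_0)$ occurs for infinitely many $j$. So almost
surely there is $l_0$ for which the set $J=\{j:A_j(l_0)\text{ occurs}\}$ is
infinite.

Since $\nu$ is not pinned, Lemma \ref{sweep}(2) shows that almost surely
$\bigcap_kE_k^j=\emptyset$ for every $j$. By Proposition \ref{almost}, every
$s\in[-j,j]$ that is not $l$-bad has property $(*)$. Finally, by Fubini's theorem,
for almost every $g$ we can fix values of the random shifts for which all of the
above holds.
\end{proof}

\section{Convergence of slices to minimizing hypersurfaces}

\subsection{Proof of Theorem \ref{main}}
We prove the following more complete statement.

\begin{theorem}\label{main_full}
Let $g$ be a stationary ergodic metric on $\R^{n+1}$ and let $\nu$ be a unit
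vector.
\begin{enumerate}
\item If $\nu$ and $-\nu$ are pinned, then almost surely there is a set,
plane-like with normal $\nu$, which is minimizing in all balls of some fixed radius
and has stable boundary.
\item If $\nu$ is not pinned, then almost surely there is a family of sets, totally
ordered by inclusion and minimizing in all of $\R^{n+1}$, whose boundaries cover
$\R^{n+1}$. If $\sigma$ is strictly convex at $\nu$, then all of these sets are
plane-like with normal $\nu$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows at once. The only remaining case is that $-\nu$ is not
pinned. Since $\sigma$ is even, we can then apply (2) to $-\nu$ and take
complements.

\begin{proof}
Part (1) is Proposition \ref{pinned}. To prove (2), fix $g$, $l_0$, $J$ and the
sweepouts as in Proposition \ref{good}.

\medskip
\textbf{Step 1. The limit family.}
By Lemma \ref{sweep}(1), each $E_k^j$ is outward minimizing in $B_j$. By Lemma
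\ref{density}, $P(E_k^j;B_r)\le Cr^n$ for $r<j$. So any sequence of slices with
$j\to\infty$ has a convergent subsequence.

Every sequence of subsets of a separable metric space has a subsequence that
converges in the sense of Kuratowski. Apply this to the families
$\{E^j_k:k\ge0\}\subset L^1_{loc}$. After shrinking $J$ we obtain a closed family
$\Lc$ with two properties: it contains every subsequential limit of slices as
$j\to\infty$ in $J$, and each $L\in\Lc$ is a limit of slices $E^j_{k(j)}$ along all
of $J$. Since each sweepout is nested, $\Lc$ is totally ordered by inclusion.

\medskip
\textbf{Step 2. The sets of $\Lc$ are minimizing.}
They are outward minimizing by Lemma \ref{closure}, applied to complements. Fix
$R$ and $l\ge\max\{l_0,2\}$, and choose an integer $N\ge2(R+m_l)$. If
$j\ge\max\{l,N\}$, then some integer $s\in[N/2,N]$ has property $(*)$. The
corresponding set $S$ contains $B_R$. Hence every $E_k^j$ is inward minimizing in
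$B_R$ up to the error $2^{-l}(R+2)^n$. As $l$ is arbitrary, the error tends to $0$
as $j\to\infty$. Lemma \ref{closure} shows that the sets of $\Lc$ are inward
minimizing.

\medskip
\textbf{Step 3. The boundaries cover $\R^{n+1}$.}
Fix a ball $B_r(x)$. The balls used in one step of a sweepout have density at most
$|B_1|/4^{n+1}\le\pi/16$. So for large $j$ a single step removes less than one
third of the volume of $B_r(x)$. As $k$ increases, the fraction of $B_r(x)$ that
lies in $E_k^j$ decreases from $1$ to $0$. Therefore it belongs to $[1/3,2/3]$ for
some $k$. Passing to the limit, we find a set of $\Lc$ whose boundary meets
$B_r(x)$.

Now let $r\to0$. By Lemma \ref{density}, applied to these sets and their
complements, a subsequence converges to a set $L\in\Lc$ with $x\in\partial L$. We
discard $\emptyset$ and $\R^{n+1}$ from $\Lc$. This proves the first assertion of
(2).

\medskip
\textbf{Step 4. Blow-downs.}
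Let $L\in\Lc$ and $R_i\to\infty$. By Lemma \ref{density}, after passing to a
subsequence, $R_i^{-1}L$ converges to a set $K$ of locally finite perimeter with
$0\in\partial K$. We claim that
\begin{equation}\label{wedge}
K\cap H_t\text{ is inward minimizing for $P_\sigma$ in $\R^{n+1}$, for every }
t\in\R .
\end{equation}
Choose $l_i\to\infty$ so slowly that $m_{l_i}/R_i\to0$. Let
$N_i=\lceil(|t|+1)R_i\rceil$. Choose $j_i\in J$ with $j_i\ge\max\{l_i,N_i\}$, and a
slice $F_i$ of the $j_i$-th sweepout, so close to $L$ that $R_i^{-1}F_i\to K$. By
Proposition \ref{good}, for large $i$ there is an integer $s_i$ with
\[
|s_i-tR_i|\le2^{-l_i}N_i+1
\]
that has property $(*)$ for $l_i$ and $j_i$. Let $S_i$ be the corresponding set.
Then $R_i^{-1}S_i\to H_t$, so $R_i^{-1}(S_i\cap F_i)\to K\cap H_t$. For every $r$,
the set $R_i^{-1}(S_i\cap F_i)$ is inward minimizing for $P_{R_i}$ in $B_r$ up to
the error $2^{-l_i}(r+2/R_i)^n$, which tends to $0$. Lemma \ref{closure} gives
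(\ref{wedge}).

\medskip
\textbf{Step 5. The normal of a blow-down.}
Let $x\in\partial^*K$ and let $e$ be the outer normal of $K$ at $x$. As $r\to0$,
the sets $r^{-1}(K-x)$ converge to the half-space $\Pi=\{z:z\cdot e<0\}$. Apply
(\ref{wedge}) with $t=x\cdot\nu+r$, rescale, and use Lemma \ref{closure}. We find
that $\Pi\cap H_1$ is inward minimizing for $P_\sigma$.

If $e=-\nu$, then $\Pi\cap H_1$ is a slab. Removing its part over a large disc
decreases the perimeter, so this case does not occur.

If $e\ne\pm\nu$, then $\Pi\cap H_1$ is the product of a planar sector and
$\R^{n-1}$. Cut from the sector the triangle that has two sides of unit length
along the edges of the sector. These two sides have outer normals $e$ and $\nu$.
They are replaced by a segment whose length times its outer normal is $e+\nu$. So
removing the product of the triangle and $[0,T]^{n-1}$ changes $P_\sigma$ by
\[
T^{n-1}\big(\sigma(e+\nu)-\sigma(e)-\sigma(\nu)\big)+O(T^{n-2}),
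\]
where the last term is absent for $n=1$. Letting $T\to\infty$ gives
$\sigma(e+\nu)\ge\sigma(e)+\sigma(\nu)$.

Suppose now that $\sigma$ is strictly convex at $\nu$. Then $e=\nu$ at every point
of $\partial^*K$. So the indicator function of $K$ is a non-increasing function of
$x\cdot\nu$ alone. Since $0\in\partial K$, we have $K=H_0$. The sequence $R_i$ was
arbitrary, so $R^{-1}L\to H_0$. By Lemma \ref{planelike}, $L$ is plane-like with
normal $\nu$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}\label{sec:checker}
Part (1) follows from Theorem \ref{main_full}, applied to $\nu$ or $-\nu$. Indeed,
the boundary of a plane-like set is unbounded. So is the non-empty boundary of a
minimizing set, since otherwise the set or its complement would be bounded and
could be removed. For part (2), note that if the law of $g$ is rotation invariant,
then so is the deterministic norm $\sigma$. It is therefore a multiple of the
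Euclidean norm, which is strictly convex in every direction.

We turn to part (3). Let $\psi\ge0$ be a smooth function with compact support and
$\sum_{z\in\Z^{n+1}}\psi(x-z)=1$. Let $\omega_z$ be independent and identically
distributed, with essential infimum $\alpha>0$ and essential supremum
$\beta\in(\alpha,\infty)$. Let $\zeta$ be independent and uniform in the unit cube.
The \emph{smoothed random checkerboard} is the stationary ergodic metric
\[
g=w^{2/n}g_{Eucl},\qquad w(x)=\sum_z\omega_z\,\psi(x-z-\zeta).
\]
Its area element is $w\,d\Hn$, and $\alpha\le w\le\beta$. We show that a bounded
barrier of positive volume exists with positive probability. By stationarity every
direction is then pinned, and Theorem \ref{main_full}(1) applies. In the rest of
this proof constants may depend on $\alpha$, $\beta$ and $\psi$.

Let $\gamma=(\alpha+\beta)/2$ and fix $\kappa\in(0,1)$ with
$\gamma\kappa^n>\alpha$. There is a constant $b$ such that, for each $R\ge1$, with
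positive probability $w\ge\gamma$ on $B_R$ and $w\le\alpha+1/R$ on
$\partial B_{R+b}$. On this event let $E$ minimize perimeter among the sets with
$B_{\kappa R}\subset E\subset B_{R+b}$. Comparison with $B_{R+b}$ gives
\[
P(E;\R^{n+1})\le\alpha R^n\Hn(\partial B_1)+CR^{n-1}.
\]
Let $A\subset\partial B_1$ be the set of directions of the rays from $0$ that meet
$B_R\setminus E$ in a set of positive length. Almost every such ray crosses
$\partial^*E$ at a radius in $[\kappa R,R)$. Almost every other ray crosses it at a
radius at least $R$. The area formula for the radial projection gives
\[
P(E;\R^{n+1})\ge\alpha R^n\Hn(\partial B_1)+(\gamma\kappa^n-\alpha)R^n\Hn(A).
\]
Hence $\Hn(A)\le C/R$ and $|B_R\setminus E|\le CR^n$. The complement of $E$ is
inward minimizing in $B_R$. So for large $R$, Lemma \ref{density} shows that $E$
contains $B_{(1+\kappa)R/2}$. Then every unit ball either misses $B_{\kappa R}$ or
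lies in $E$, and in both cases $E$ is inward minimizing in it. Thus $E$ is a
$1$-barrier. \qed

\subsection{Strict convexity cannot be omitted}\label{sec:sharp}
The following example uses a mechanism familiar from one-dimensional
Hamilton--Jacobi equations in almost periodic media (cf.\ \cite{LS}). Let
$(\omega_1,\omega_2)$ be uniform on the torus $(\R/2\pi\Z)^2$ and set
\[
g=q(x_1)(dx_1^2+dx_2^2),\qquad
q(t)=3-\cos(t+\omega_1)-\cos(\sqrt2\,t+\omega_2).
\]
This is a stationary ergodic metric on $\R^2$. Almost surely $q>1$ everywhere, and
the infimum of $q$ on every half-line is $1$. Along a unit speed geodesic the
quantity $p=q\dot x_2$ is constant, and $q^2\dot x_1^2=q-p^2$.

If $|p|>1$, then $x_1$ stays in a component of $\{q\ge p^2\}$, which is bounded,
while $x_2$ is unbounded. If $|p|\le1$, then the geodesic is a graph over the whole
$x_1$-axis, and
\[
\Big|\frac{dx_2}{dx_1}\Big|=\frac{|p|}{\sqrt{q-p^2}}\le\frac1{\sqrt{q-1}} .
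\]
The function $(2-\cos\omega_1-\cos\omega_2)^{-1/2}$ is integrable on the torus. Let
$s_*$ be its mean. By Birkhoff's theorem, almost surely all geodesics of the second
kind satisfy $\limsup_{|x_1|\to\infty}|x_2/x_1|\le s_*$.

So no complete geodesic stays at sublinear distance from a line whose slope is
finite and greater than $s_*$. For the normals of these lines, no plane-like set is
bounded by geodesics, stable or not.

\end{document}
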